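# Isoperimetric limit of flux interferometry with spin-orbit-coupled cold atoms in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precisely $N$ identical atoms can measure the flux $\Phi$ of a ladder of any width in a time $T$. Preparation, control and readout are arbitrary, provided that they respect the site occupation numbers. For large $T$, the inverse of the optimal error is the largest area enclosed by a loop that can be travelled in time $2NT$ at the velocities the lattice allows. For two legs the optimum is reached by a purely geometric interferometer, which has no blind flux, unlike the Stückelberg scheme based on Bloch oscillations. In a wide lattice with hopping amplitudes $\Delta/2$ and $\Omega/2$, the optimal error is $\gamma(\Phi)/(\Delta\Omega N^2T^2)$, where $\gamma$ is fixed by the band edge of the Harper model. It is reached by spin-orbit-dressed atoms that share one loop.

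## I. Introduction

Atom interferometers turn the action of a gauge field into a population signal. Neutral atoms can be given such fields by laser coupling, either between internal states that act as the legs of a ladder [1] or between the sites of a two-dimensional lattice [2]. The resulting spin-orbit (SO) coupling has been proposed as a tool for interferometry [3].

In Stückelberg interferometry the beam splitters are two Landau-Zener transitions [4]. It has been demonstrated with SO-coupled condensates [5]. Liang *et al.* [6] showed that Bloch oscillations in a two-leg ladder produce Stückelberg fringes that depend on the flux, so that the flux can be read from spin populations without measuring momentum. They did not quantify the precision, and they left a geometric version of the interferometer for future work. Later work on SO-coupled condensates reaches Heisenberg scaling for the estimation of a spin rotation [7].

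Several related results are known. Razzoli *et al.* [8] computed the Fisher information on a magnetic field in the ground state of a lattice particle. Entangled atoms sent around a ring reach Heisenberg scaling [9], with Fisher information proportional to $N^2T^4$ at fixed speed [10]. The general bound of Refs. [11] involves the norm of the derivative of the Hamiltonian, which for a flux is gauge dependent and diverges with the lattice width. Finally, identical particles can sense a loop that none of them completes, through the multiparticle Aharonov-Bohm effect [12]. To our knowledge, the best precision over all trajectories and controls has not been determined.

Here we find this precision, with its sharp constant, for every flux, width and atom number. For two legs it improves on the scheme of Ref. [6]. For wide lattices the Fisher information grows as $N^4T^4$, and we prove that interactions, entanglement and feedback cannot increase it further.

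Section II defines the problem and states the result. Section III bounds the double-passage scheme and then all protocols. Section IV constructs an interferometer that attains the bound, and Sec. V concludes.

## II. Model

Consider a finite but arbitrarily long ladder with sites $\mathbf r=(x,y)$ and $w+1\ge2$ legs $y=-w/2,\dots,w/2$. We set $\hbar$ and the lattice constant to one and use the vector potential $\Phi\mathbf A$ with $\mathbf A=(-y,0)$. Each atom has the Hamiltonian

$$
\hat H_\Phi=-\Delta\,\mathrm{Re}\,\hat M_1-\Omega\,\mathrm{Re}\,\hat M_2,\qquad
\hat M_1|x,y\rangle=e^{-i\Phi y}|x+1,y\rangle,\quad \hat M_2|x,y\rangle=|x,y+1\rangle, \tag{1}
$$

with $\Delta,\Omega>0$, $\mathrm{Re}\,\hat M=(\hat M+\hat M^\dagger)/2$ and $\mathrm{Im}\,\hat M=(\hat M-\hat M^\dagger)/2i$. For $w=1$ and $\Phi=2\phi$ this is the ladder of Ref. [6], up to an immaterial sign of $\Omega$. The detuning and force used there count below as controls.

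The atoms are identical bosons or fermions. They may carry finitely many further internal states, called spin, and may be coupled to finite ancillas. A *protocol* consists of three parts, none of which depends on the unknown $\Phi$:

1. an initial state with definite site occupations $\hat n_{\mathbf r}$, and arbitrary entanglement of spins and ancillas;
2. a control Hamiltonian of any strength, acting for $0\le t\le T$, that commutes with all $\hat n_{\mathbf r}$;
3. a final generalized measurement that commutes with all $\hat n_{\mathbf r}$.

This class is gauge invariant. It contains potentials, on-site Raman couplings, interactions and site-resolved imaging. Through the ancillas it also contains intermediate measurements with feedback.

Outcome probabilities $P_m$ give the Fisher information $\mathcal I=\sum_m(\partial_\Phi P_m)^2/P_m$ and the Cramér-Rao error per run $\delta\Phi=\mathcal I^{-1/2}$. Let $\mathcal I_*(N,T,w)$ be the supremum of $\mathcal I$ over protocols at a working point $\Phi_0$.

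On the infinite lattice at flux $\Phi_0$, the velocity operator is $\hat{\mathbf v}=(-\Delta\,\mathrm{Im}\,\hat M_1,-\Omega\,\mathrm{Im}\,\hat M_2)$. The closure $V$ of the set of its expectation values is convex, by the Toeplitz-Hausdorff theorem. Multiplying a state by a plane wave changes the phases of $\langle\hat M_1\rangle$ and $\langle\hat M_2\rangle$ independently. Hence $V$ is symmetric about both axes, and its support function is the band edge of an anisotropic Harper model:

$$
h(\mathbf p)=\max_{\mathbf u\in V}\mathbf p\cdot\mathbf u=\big\|p_1\Delta\,\mathrm{Re}\,\hat M_1+p_2\Omega\,\mathrm{Re}\,\hat M_2\big\|. \tag{2}
$$

The norm $\tau(\mathbf u)=\max_{h(\mathbf p)\le1}\mathbf p\cdot\mathbf u$ has unit ball $V$. We call it the travel time of the displacement $\mathbf u$. Define

$$
\kappa=\frac{\gamma(\Phi_0)}{\Delta\Omega}=\text{area of }\{\mathbf p:h(\mathbf p)\le1\}. \tag{3}
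$$

Since $\max(\Delta|p_1|,\Omega|p_2|)\le h\le\Delta|p_1|+\Omega|p_2|$, we have $2\le\gamma\le4$. At zero flux the two terms in Eq. (2) commute and $\gamma=2$. At flux $\pi$ they anticommute, so $h^2=\Delta^2p_1^2+\Omega^2p_2^2$ and $\gamma=\pi$. Finally, let

$$
S_w(s)=\max_{0\le\beta\le\Delta w/2}(2\beta s-\kappa\beta^2)=
\begin{cases}
s^2/\kappa, & s\le\kappa\Delta w/2,\\[2pt]
\Delta ws-\kappa\Delta^2w^2/4, & s\ge\kappa\Delta w/2.
\end{cases} \tag{4}
$$

**Main result.** *For fixed $\Delta$, $\Omega$ and $\Phi_0$,*

$$
\frac{\sqrt{\mathcal I_*(N,T,w)}}{S_w(NT)}\longrightarrow1\qquad(T\to\infty), \tag{5}
$$

*uniformly in $N\ge1$ and $w\ge1$.*

In particular, the optimal errors are

$$
\delta\Phi\simeq\frac1{\Delta NT}\quad\text{(two legs)},\qquad
\delta\Phi\simeq\frac{\gamma(\Phi_0)}{\Delta\Omega N^2T^2}\quad\Big(w\ge\frac{2NT}{\kappa\Delta}\Big). \tag{6}
$$

## III. Stückelberg interferometry

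We first express the Fisher information in a gauge that can be chosen freely. Write a configuration as $X=(\mathbf r_1,\dots,\mathbf r_N)$, and extend $\mathbf A$ to configurations as $(\mathbf A(\mathbf r_1),\dots,\mathbf A(\mathbf r_N))$. The initial state is supported on the set $O$ of permutations of one configuration $X_0$. By purification we may take it to be pure.

Let $\hat H$ be the full Hamiltonian. For a vector field $\mathbf p$ on configuration space, define a Hermitian operator $\hat J[\mathbf p]$ whose only matrix elements are the single hops

$$
\langle X'|\hat J[\mathbf p]|X\rangle=-i\langle X'|\hat H|X\rangle\int_X^{X'}\mathbf p\cdot dX. \tag{7}
$$

Then $\partial_\Phi\hat H=-\hat J[\mathbf A]$. A real, permutation-symmetric function $\chi(t,X)$ commutes with the controls and the measurement, and $i[\hat H,\chi]=\hat J[\nabla\chi]$. If $\psi(t)$ is the state, the vector $\xi=-i\partial_\Phi\psi-[\chi-\chi(0,X_0)]\psi$ therefore obeys

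$$
\dot\xi=-i\hat H\xi+\hat K\psi,\qquad \hat K=\hat J[\mathbf A-\nabla\chi]-\partial_t\chi,\qquad \xi(0)=0. \tag{8}
$$

For a measurement operator $\hat\Pi_m$, the term with $\chi$ drops out of $\partial_\Phi P_m=2\,\mathrm{Re}\langle\psi|\hat\Pi_m|i\xi\rangle$. The Cauchy-Schwarz inequality gives

$$
\sqrt{\mathcal I}\le2\|\xi(T)\|. \tag{9}
$$

With $\chi=0$ we have $\|\hat K\|\le N\Delta w/2$ and recover the standard bound [11]

$$
\sqrt{\mathcal I}\le N\Delta wT. \tag{10}
$$

### A. Double passage: Fisher information

In Ref. [6] a uniform force sweeps the quasimomentum $q(t)$, and the population of one leg is measured. Apart from a scalar, the flux enters the Hamiltonian only through $\Delta\sin\phi\,\sin q(t)\,\hat\sigma_z$, where $\hat\sigma_z$ distinguishes the legs. Differentiating at fixed initial quasimomentum and arguing as for Eq. (10), one finds for each atom

$$
\sqrt{\mathcal I}\le\Delta|\cos\phi|\int_0^T|\sin q(t)|\,dt. \tag{11}
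$$

This holds for any detuning, coupling and force, without the adiabatic-impulse or Magnus approximations.

Over whole Bloch periods at constant force, Eq. (11) gives $\mathcal I\le(4/\pi^2)\cos^2\!\phi\,\Delta^2T^2$. The scheme is blind at $\phi=\pi/2$. By Eq. (5), one atom in the same ladder can reach $\mathcal I\simeq\Delta^2T^2$ at every flux.

### B. Closed paths: Isoperimetric inequality

The function $S_w$ solves a classical problem. *Closed polygons in a strip of width $w$, with total travel time at most $2s$, enclose a total signed area $\sum\oint\mathbf A\cdot d\mathbf r$ of modulus at most $S_w(s)$.* In the plane this is Busemann's theorem [13]. We adapt Schmidt's argument [14] to cover the strip.

Take one polygon, centred vertically at $y=0$ and of height $2\beta/\Delta\le w$. Let $m(p_1)$ be the upper boundary of $\{h\le1\}$. It is even, is defined for $|p_1|\le1/\Delta$, and satisfies $2\int m=\kappa$. Along the polygon put $p_1=-y/\beta$ and $p_2=m(p_1)\,\mathrm{sgn}(dy)$. Every height is crossed at least twice, so

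$$
2s\ge\oint\mathbf p\cdot d\mathbf r=\frac{\text{Area}}{\beta}+\oint m(y/\beta)\,|dy|\ge\frac{\text{Area}}{\beta}+\kappa\beta. \tag{12}
$$

Thus $\text{Area}\le S_w(s)$, and reversing the orientation bounds the modulus. Since $S_w$ is convex and $S_w(0)=0$, it is superadditive. This extends the bound to several polygons.

Equality holds in Eq. (12) for the boundary of the convex region

$$
|x|\le L/2+\beta\,m(y/\beta),\qquad |y|\le\beta/\Delta, \tag{13}
$$

because its tangent is an outer normal of $\{h\le1\}$ at $\mathbf p$. Its travel time is $2s=2L/\Delta+2\kappa\beta$. Taking $L=0$ in the first case of Eq. (4), and $\beta=\Delta w/2$ in the second, gives the area $S_w(s)$.

We will also use that $S_w(s)$ increases in both arguments and that $S_{\mu w}(\mu s)=\mu^2S_w(s)$.

### C. Dynamics: Bound for all protocols

We now prove that

$$
\sqrt{\mathcal I}\le(1+CT^{-1/8})\,S_w(NT). \tag{14}
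$$

In this subsection $T$ is large and $C$ denotes constants that depend only on $\Delta$ and $\Omega$. For $w<T^{7/8}$, Eq. (14) follows from Eq. (10). We therefore assume $w\ge T^{7/8}$ and set $\ell=T^{3/4}$. The idea is to choose $\chi$ midway between the largest and smallest areas that classical paths can sweep. The proof has four parts.

**i. Slowly varying fields.** Suppose that $|\mathbf p|\le\Lambda$ and $|\mathbf p(\mathbf r)-\mathbf p(\mathbf r')|\le\Lambda|\mathbf r-\mathbf r'|/\ell$ on a set of sites and the bonds between them. Then, on one-atom states supported in this set,

$$
\hat J[\mathbf p]\le h(\mathbf p(\hat{\mathbf r}))+C\Lambda\ell^{-2/3}. \tag{15}
$$

To see this we use a standard localization argument [15]. Let $g_{\mathbf z}$ be the lattice translates of a normalized product of two cosine arches of width $\ell^{1/3}$. Then $\sum_{\mathbf z}g_{\mathbf z}(\mathbf r)^2=1$, and $\sum_{\mathbf z}g_{\mathbf z}(\mathbf r)g_{\mathbf z}(\mathbf r')=1-O(\ell^{-2/3})$ for neighbouring sites. So $\hat J[\mathbf p]$ differs from $\sum_{\mathbf z}g_{\mathbf z}\hat J[\mathbf p]g_{\mathbf z}$ by $O(\Lambda\ell^{-2/3})$ in norm.

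In each term, replace $\mathbf p$ by its value at one site of the set in the support of $g_{\mathbf z}$. For a constant field, $\hat J[\mathbf p]=\mathbf p\cdot\hat{\mathbf v}\le h(\mathbf p)$. Now restore the position dependence inside $h$. Each of the two replacements costs at most $C\Lambda\ell^{-2/3}g_{\mathbf z}^2$, and summing over $\mathbf z$ proves Eq. (15). For $N$ atoms we apply it to each atom with the other positions fixed.

**ii. Extreme areas.** Widen the strip by $\Omega\ell$ on each side and let the positions be continuous. The travel time of a path of configurations is the sum of the travel times of its $N$ atoms. Let $d(X)$ be the least travel time from $O$ to $X$.

For $s\ge d(X)$, let $a_+(s,X)$ and $a_-(s,X)$ be the supremum and infimum of $\int\mathbf A\cdot dX$ over polygonal paths from $O$ to $X$ in the widened strip, with travel time at most $s$. These functions are permutation symmetric. One such path together with the reverse of another forms a set of closed polygons. Section III B therefore gives, for $s\le N(T+6\ell)$,

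$$
0\le a_+-a_-\le S_*\equiv S_{w+2\Omega\ell}\big(N(T+6\ell)\big). \tag{16}
$$

Let $b_\pm(s,X)$ be the average of $a_\pm(s',X)$ over $s\le s'\le s+N\ell$. As $s$ grows, $a_+$ increases and $a_-$ decreases, so Eq. (16) implies

$$
0\le\pm\partial_sb_\pm\le\Lambda\equiv S_*/(N\ell).
$$

Appending a straight displacement $U$ to a path shows that

$$
\pm\Big[b_\pm\big(s+\tau(U),X+U\big)-b_\pm(s,X)-\int_X^{X+U}\mathbf A\cdot dX\Big]\ge0.
$$

These two facts make $b_\pm$ locally Lipschitz for $s>d(X)$. Letting $U\to0$ with only atom $j$ displaced gives $h(\mathbf A(\mathbf r_j)-\nabla_jb_\pm)\le\pm\partial_sb_\pm$ almost everywhere.

Next, convolve $b_\pm(N(t+5\ell),X)$ in each $\mathbf r_j$ with a smooth probability density of scale $\ell$. Choose the density even in both coordinates and supported in $\tau<\ell$. The results $c_\pm(t,X)$ are defined in the original strip for $d(X)\le N(t+4\ell)$, and $0\le c_+-c_-\le S_*$.

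Because $\mathbf A$ is linear, the fields $\mathbf p_j^\pm=\mathbf A(\mathbf r_j)-\nabla_jc_\pm$ are the convolutions of $\mathbf A(\mathbf r_j)-\nabla_jb_\pm$. They are therefore bounded by $C\Lambda$, with Lipschitz constant $C\Lambda/\ell$ in $\mathbf r_j$. Convexity of $h$ gives

$$
\sum_jh(\mathbf p_j^\pm)\le\pm\partial_tc_\pm. \tag{17}
$$

**iii. Evolution inside the light cone.** Let $\mathcal R_t$ be the set of lattice configurations with $d(X)\le N(t+3\ell)$. For the moment keep only the hops within $\mathcal R_t$, and mark the resulting quantities with a tilde. Until a configuration enters $\mathcal R_t$, hold $c_\pm$ there at its value on entry. If it never enters, put $c_\pm=0$. By Eqs. (15) and (17),

$$
\hat B_\pm\equiv\pm\big(\partial_tc_\pm-\tilde J[\mathbf A-\nabla c_\pm]\big)\ge-E,\qquad E=CS_*\ell^{-5/3}. \tag{18}
$$

Choose $\chi=(c_++c_-)/2$ and put $D=c_+-c_-$. Then

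$$
2\tilde K=\hat B_--\hat B_+,\qquad \hat B_++\hat B_-=\partial_tD+i[\tilde H,D].
$$

Together with Eq. (18) this gives

$$
\pm2\tilde K\le\partial_tD+i[\tilde H,D]+2E. \tag{19}
$$

In the Heisenberg picture the first two terms on the right form a total time derivative. Let $\tilde U(t)$ be the propagator. Since $0\le D\le S_*$, integration yields

$$
2\|\tilde\xi(T)\|\le2\Big\|\int_0^T\tilde U^\dagger\tilde K\tilde U\,dt\Big\|\le S_*+2ET\le(1+CT^{-1/4})S_*. \tag{20}
$$

**iv. Restoring the omitted hops.** We use an exponential weight, as in maximal-velocity estimates [16]. Let $\bar d$ be $d$ smoothed with the same density. Then $|\bar d-d|\le N\ell$ and $h(\nabla_j\bar d)\le1$, and Eq. (15) gives $\hat J[\nabla\bar d]\le N(1+CT^{-1/2})$.

Put $Z=\exp[\lambda(\bar d-Nt)]$ with $0<\lambda\le T^{-1/2}$. Expanding the matrix elements gives

$$
Z^{-1}i[\hat H,Z^2]Z^{-1}=2\lambda\hat J[\nabla\bar d]+O(N\lambda^3).
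$$

The norm weighted by $Z$ thus grows at a rate of at most $CN\lambda T^{-1/2}$ under the true evolution. Hence $\|Z\psi\|\le\exp[\lambda N(\ell+CT^{1/2})]$.

Call a configuration *far* if it or a neighbour lies outside $\mathcal R_t$. There $\bar d-Nt\ge2N\ell-C$. Taking $\lambda=T^{-1/2}$, we find that the far part of $\psi$ has norm at most $e^{-NT^{1/4}/2}$. The same weighted bound shows that $\|(1+d)^4\psi\|$ is at most polynomial in $NT$.

To treat the flux derivative, use the static gauge $\chi_0(X)=a_+(d(X),X)$, which is defined everywhere. Denote the corresponding solution of Eq. (8) by $\xi_0$. By Sec. III B, the integral of $\mathbf A-\nabla\chi_0$ along a hop is at most $C(1+d)^2$ in modulus. The source $\hat J_0\psi$, with $\hat J_0=\hat J[\mathbf A-\nabla\chi_0]$, therefore satisfies

$$
\|Z^{1/2}\hat J_0\psi\|\le CN\,\|Z\psi\|^{1/2}\,\|(1+d)^4\psi\|^{1/2}.
$$

Propagating with the weight $Z^{1/2}$ bounds the far parts of $\xi_0$ and of $(1+d)^2\psi$ by a polynomial in $NT$ times $e^{-NT^{1/4}/4}$.

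The differences $\psi-\tilde\psi$ and $\xi_0-\tilde\xi_0$ vanish initially and evolve under $\tilde H$, with the respective sources

$$
-i(\hat H-\tilde H)\psi,\qquad -i(\hat H-\tilde H)\xi_0+(\hat J_0-\tilde J_0)\psi+\tilde J_0(\psi-\tilde\psi).
$$

The omitted hops act only on far configurations, and $\|\tilde J_0\|$ is polynomial in $NT$. Both differences thus obey a bound of the same exponentially small form.

Finally, $c_-\le\chi_0\le c_+$ on $\mathcal R_t$. This follows by appending a segment to a shortest path and averaging over the smoothing density, for which the segment's contribution has mean zero. Hence $|\chi-\chi_0|\le S_*$ there. If we set $\chi=\chi_0$ outside $\mathcal R_T$ at the final time, then $\xi(T)-\tilde\xi(T)$ is exponentially small as well.

Equations (9) and (20), together with $S_*\le(1+CT^{-1/8})S_w(NT)$, now prove Eq. (14).

## IV. Geometric interferometer

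It remains to attain the bound. Fast control pulses conjugate $\hat H_\Phi$ by arbitrary on-site unitaries. By the Trotter formula, any time-dependent average of such conjugates can be approached. In particular, averaging $\hat H_\Phi$ with its conjugate by $1-2\hat\Pi$ confines an atom to the range of any on-site projector $\hat\Pi$.

At fixed $N$ and $T$ these limits are taken in finite dimension and are locally uniform in complex $\Phi$. Flux derivatives therefore converge too, and we may work with the limiting dynamics.

Fix a small $\epsilon>0$. Below, $C_\epsilon$ may depend on $\epsilon$, $\Delta$, $\Omega$ and $\Phi_0$, but not on $N$, $T$ or $w$.

### A. Transport: Spin-orbit dressing

**i. Cancelling the known flux.** Take a normalized, finitely supported state $f$ on the infinite lattice, and let $f_{\mathbf z}$ be its magnetic translates at flux $\Phi_0$. Let $Q$ exceed the diameter of its support by at least two. With $Q^2$ spin states, define

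$$
|\zeta_{\mathbf r}\rangle=\sum_{\mathbf z\in\mathbb Z^2}f_{\mathbf z}(\mathbf r)\,|\mathbf z\bmod Q\rangle. \tag{21}
$$

These are unit vectors. Confining the spin to $|\zeta_{\mathbf r}\rangle$ at each site is a position-dependent dressing, that is, an SO coupling.

Consider the dressed matrix element of $\hat M_j$ on one bond. The term $\mathbf z$ in it equals the contribution to $\langle f|\hat M_j|f\rangle$ from that bond shifted by $-\mathbf z$. The sum is $\langle f|\hat M_j|f\rangle$ on every bond. The dressed atom thus sees a flux-free lattice, with maximal speeds

$$
\nu_1=\Delta|\langle f|\hat M_1|f\rangle|,\qquad \nu_2=\Omega|\langle f|\hat M_2|f\rangle|.
$$

By the definition of $V$ and compactness, finitely many states $f$ suffice to provide $\nu_j>|u_j|$, for both $j$, for every $\mathbf u\in(1-\epsilon)V$.

Averaging over phases of the form $e^{i\theta_1(x)+i\theta_2(y)}$ multiplies the hopping between any two adjacent columns or rows by any number of modulus at most one. The motion separates into two independent chains.

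**ii. A packet that does not spread.** Wave packets give approximate transfer along a chain at the maximal group velocity [17]. Uniformity in $N$ calls for exact transfer. On a chain with maximal speed $\nu$ we can realize

$$
\dot\psi_x=\frac\nu2\big(\mu_{x-1/2}\psi_{x-1}-\mu_{x+1/2}\psi_{x+1}\big),\qquad -1\le\mu\le1. \tag{22}
$$

Let $G(z)=e^{-\epsilon z^2}$ and $k(z)=\max\{G(z)-G(R),0\}$. Up to normalization, Eq. (22) has the solution

$$
\psi_x^2=\int_{x-1/2}^{x+1/2}k(z-ut)\,dz,\qquad \mu_{x+1/2}=\frac{u\,k(x+\frac12-ut)}{\nu\,\psi_x\psi_{x+1}}, \tag{23}
$$

with $\psi_x\ge0$ and with $\mu=0$ where its numerator vanishes. The constraint $|\mu|\le1$ holds for all $|u|\le(1-2\epsilon)\nu$ provided that

$$
I_+I_-\ge(1-2\epsilon)^2k(z)^2,\qquad I_\pm=\int_0^1k(z\pm z')\,dz'. \tag{24}
$$

We check Eq. (24) for large $R$. By symmetry it suffices to take $0\le z<R$.

If $G(z+1)\ge G(R)/\epsilon$, then $k\ge(1-\epsilon)G$ on $[z-1,z+1]$. The Cauchy-Schwarz inequality gives $I_+I_-\ge(1-\epsilon)^2e^{-2\epsilon}G(z)^2$, which suffices.

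Otherwise $z\ge R-2$. Beyond $z$ we have $|k'|\le2\epsilon RG(z)$, so $I_+\ge k(z)^2/[4\epsilon RG(z)]$. Keeping only $z'\ge1/2$ gives $I_-\ge G(z)(e^{\epsilon(R-3)}-1)/2$. The product exceeds $k(z)^2$ for large $R$.

The packet has a width independent of $T$. It can be formed from a single site, and collected again, by finitely many two-site rotations. Combining the two chains, an atom can be moved exactly from any site $\mathbf r$ to any site $\mathbf r'$ in a time of at most

$$
(1+C\epsilon)\,\tau(\mathbf r'-\mathbf r)+C_\epsilon. \tag{25}
$$

It stays within a distance $C_\epsilon$ of the segment joining them, and we require this corridor to lie inside the ladder.

**iii. The acquired phase.** Now let $\Phi=\Phi_0+\theta$. Choose $\chi$ so that $\mathbf A-\nabla\chi$ is a Landau gauge that vanishes on the segment. In this gauge the Hamiltonian changes by at most $C_\epsilon|\theta|$ in the corridor. By Duhamel's formula, a move of duration $t$ gives the same final state as before, multiplied by $\exp(i\theta\int_{\mathbf r}^{\mathbf r'}\mathbf A\cdot d\mathbf r)$, with an error of at most $C_\epsilon|\theta|t$.

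For motion along a single leg, we confine the atom to that leg and use Eq. (23) with $\nu=\Delta$ and no dressing. A single rung is crossed in time $\pi/\Omega$. In both cases the flux can be gauged away on the allowed sites, so the phase is exact for all $\Phi$.

### B. Shared loop: Multiparticle interference

Take a counterclockwise loop of area $S$, and cut it into $2N$ arcs at sites $\mathbf z_0,\dots,\mathbf z_{2N-1}$, with cyclic indices. Start atom $j$ at $\mathbf z_{2j}$, and prepare an ancilla in $(|+\rangle+|-\rangle)/\sqrt2$. Distinct spin labels allow the atoms to be steered separately.

Conditioned on $|+\rangle$, move each atom forward to $\mathbf z_{2j+1}$. Conditioned on $|-\rangle$, move it backward to $\mathbf z_{2j-1}$. Atoms that arrive early are held in place. This is the geometry of Refs. [12], made deterministic by the ancilla.

At $\Phi_0$ the two final states $\Psi_\pm$ are orthogonal and have the same occupations. The projector on $(\Psi_++e^{-i\vartheta}\Psi_-)/\sqrt2$ is therefore an allowed measurement. The forward arcs and the reversed backward arcs make up the whole loop, so the projector has probability

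$$
P(\Phi_0+\theta)=\tfrac12\big[1+\cos(\theta S-\vartheta)\big]+O(C_\epsilon|\theta|NT). \tag{26}
$$

At $\vartheta=\pi/2$ this gives $\sqrt{\mathcal I}\ge S-C_\epsilon NT$. We choose the loop in two ways.

**i. Narrow ladders, $w\le\epsilon\Omega NT$.** Use a rectangle of height $w$ and integer length $L$. Apart from an overhead $C_\epsilon$ per arc, its total duration is at most $2(1+C\epsilon)L/\Delta+2\pi w/\Omega$. Cut it into arcs of equal duration, up to rounding. For large $T$, each arc fits into the time $T$ with $L\ge(1-C\epsilon)\Delta NT$.

All moves follow single legs or rungs, so Eq. (26) has no error term. Thus $\sqrt{\mathcal I}=wL\ge(1-C\epsilon)S_w(NT)$.

**ii. Wide ladders, $w>\epsilon\Omega NT$.** Take the optimal region (13) for $s=NT$ and shrink it by a factor $1-C\epsilon$. For large $T$ it then keeps a distance greater than $C_\epsilon$ from the edges. Inscribe a convex polygon that retains a fraction $1-\epsilon$ of the area. The number of sides can be bounded in terms of $\epsilon$ alone, and the travel time does not increase.

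Cut the polygon into $2N$ arcs of equal travel time, and round all vertices and cut points to lattice sites. Rounding changes the area by at most $C_\epsilon NT$. By Eq. (25), every arc fits into the time $T$ once $T$ is large. Hence

$$
\sqrt{\mathcal I}\ge(1-C\epsilon)S_w(NT)-C_\epsilon NT.
$$

In this regime $S_w(NT)\ge\epsilon(NT)^2/C$, so the last term is negligible uniformly in $N$ and $w$.

Letting $T\to\infty$ and then $\epsilon\to0$, and combining with Eq. (14), proves Eq. (5).

For one atom on two legs, neither an ancilla nor extra spin states are needed. A $\pi/2$ rung pulse splits the atom, both legs are transported by $L$ sites, and a second pulse recombines them. Up to a known phase offset, the transition probability is exactly

$$
P=\sin^2(L\phi),\qquad L=\Delta T\,[1-o(1)]. \tag{27}
$$

The dynamical Stückelberg phase of Ref. [6] is here replaced by an integer multiple of the flux. The controls do not depend on $\Phi_0$, and the precision is asymptotically optimal at every flux.

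## V. Summary and outlook

The result concerns local estimation without noise, and it is asymptotic in $T$. The optimal protocols use fast, site-resolved controls and, in general, many spin states and an entangling ancilla. We do not claim that they are within present experimental reach. A momentum measurement, or a hopping process that does not feel the flux, would supply an external phase reference and lies outside our class of protocols. Equation (10) still holds in that case. Decoherence and bounded control strength remain to be studied.

The $1/N^2$ error does not conflict with the Heisenberg limit. Entangled atoms that each close their own loop acquire the phase $\Phi NS_w(T)$, which gives the scaling of Refs. [9,10]. Identical atoms can instead join their paths into one loop that is $N$ times longer and encloses the area $S_w(NT)$. In a wide lattice this gains a further factor $N$, provided that the flux is uniform over the larger loop.

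In summary, the optimal precision of a gauge-invariant flux measurement is given by an isoperimetric problem whose metric is the Harper band edge. To leading order it depends on atom number and time only through $NT$. For the two-leg ladder, a geometric interferometer attains the optimum and removes the blind point of the double-passage scheme. As the ladder widens, the optimal error crosses over from $1/(\Delta wNT)$ to $\gamma(\Phi)/(\Delta\Omega N^2T^2)$.
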